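\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}
\newenvironment{remark}{\begin{rmk}\em}{\end{rmk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\widetilde{O}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Monotone and Clustered 3SUM via Rounding False Positives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of Chan and Lewenstein's theorem that 3SUM on
monotone sets in $[n]^d$ can be solved in truly subquadratic time. The
algorithm counts solutions modulo a number by one FFT and then subtracts the
false positives, which it finds by rounding two of the three points to a grid.
We obtain:
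\begin{itemize}
\item Expected time $\OO(n^{2-2/(d+3)})$, or deterministic time
$O(n^{2-2/(d+3)+\eps})$, for every constant $d$. This improves all the
randomized and deterministic bounds in the original theorem.
\item By making one step recursive, exponent $3/2$ for $d\le 3$ and
$2-2/(d+1)$ for larger $d$. This recovers the best known exponent for bounded
monotone (min,+) convolution.
\item By the same algorithm, Chan and Lewenstein's theorem on clustered sets.
\end{itemize}
No additive combinatorics or matrix multiplication is used.
\end{abstract}

\section{Introduction}

\subsection{Motivation: 3SUM on Monotone Sets}

In the \emph{3SUM$^+$} problem we are given sets $A,B,S$ and must list the
elements of $S$ that lie in $A+B$. A subset of $\Z^d$ is \emph{monotone} if its
points can be ordered so that each coordinate is nondecreasing or
nonincreasing; the direction may depend on the coordinate and on the set.
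Bounded monotone (min,+) convolution and binary histogram indexing both reduce
to 3SUM$^+$ on monotone sets in the plane. The first truly subquadratic
algorithms for these problems came from the following theorem.%
\footnote{We write $[n]=\{0,\ldots,n-1\}$. Throughout, $d$ is a constant,
$\eps>0$ is an arbitrarily small constant, and $\OO$ suppresses factors
polylogarithmic in the size parameters and in the largest coordinate. We work
in the word RAM, and all set lookups are binary searches.}

\begin{theorem}[Chan and Lewenstein {\cite[Theorem 3.1]{CL15}}]\label{thm-CL}
For monotone $A,B,S\subseteq[n]^d$, the 3SUM$^+$ problem has
\begin{itemize}
\item[\rm (i)] a Las Vegas algorithm with expected time $\OO(n^{z_d})$, where
$z_d=(11-d+\sqrt{(d-11)^2+48d})/12$, and
\item[\rm (ii)] for $2\le d\le 7$, a deterministic algorithm with the exponent
shown in the second row of Table~\ref{tab}.
\end{itemize}
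\end{theorem}

The original proof needs an iterated form of the Balog--Szemer\'edi--Gowers
(BSG) Theorem, fast constructions for it based on sampling or on rectangular
matrix multiplication, and a sparse convolution algorithm. Later work has
offered other routes to parts of the statement:
\begin{itemize}
\item Chi, Duan, Xie, and Zhang~\cite{CDXZ22} solved bounded monotone (min,+)
convolution in $\OO(n^{3/2})$ expected time, by computing modulo a random prime
and subtracting erroneous terms. Jin, Park, Saha, and Xu~\cite{JPSX26}
streamlined this algorithm and derandomized it, in $n^{3/2+o(1)}$ time. These
convolution results correspond to the planar case.
\item Chan, Vassilevska Williams, and Xu~\cite[Corollary 5.5]{CVX23} obtained
deterministic time $O(n^{2-1/O(d)})$ in every dimension. They replaced the BSG
Theorem by a triangle decomposition theorem, and went through 3SUM in
preprocessed universes.
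\item Kasliwal, Polak, and Sharma~\cite{KPS25} solved 3SUM in preprocessed
universes with $\OO(n^{3/2})$ query time, by a very simple algorithm that counts
modulo a prime and subtracts a precomputed list of false positives. One can
combine this with the reduction to preprocessed universes sketched
in~\cite[Section 6]{CL15}. Used as stated, with grid side $\ell$, that
reduction makes $O(\ell^{3d})$ queries to a universe of size $O(n/\ell)$. The
resulting exponent $2-2/(6d+1)$ falls short of $z_d$ for all $d\ge3$.
\end{itemize}
General integer 3SUM is now also known to be truly subquadratic~\cite{AV26},
with a recent bound of $O(n^{1.921})$~\cite{SESC26}. This does not give
Theorem~\ref{thm-CL} in low dimensions, and we make no use of it.

\subsection{New Result}

We prove Theorem~\ref{thm-CL} with the smaller exponent $2-2/(d+3)$, up to an
added $\eps$ in the deterministic case (Theorem~\ref{thm-main}). The complete
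proof consists of Sections~\ref{sec-ingredients}, \ref{sec-main},
and~\ref{sec-hash}. Apart from sorting, it assumes only the FFT, the sieve of
Eratosthenes, and Chebyshev's bound on the size of the $Q$-th prime.

The new bound does imply the old ones. The number $z_d$ is the larger root of
$g(z)=6z^2+(d-11)z-2d$, and
\[ g\Bigl(2-\frac{2}{d+3}\Bigr)\:=\:\frac{24}{(d+3)^2}-\frac{20}{d+3}\:<\:0, \]
so $2-2/(d+3)<z_d$ for every $d\ge1$. For $d\le7$ our exponent is at most
$9/5$, below all the exponents in part~(ii). Hence our deterministic algorithm
alone, with $\eps$ small enough, proves both parts.

\begin{table}[ht]
\centering
\begin{tabular}{l|cccccc}
$d$ & 2 & 3 & 4 & 5 & 6 & 7\\ \hline
\cite{CL15}, randomized & 1.859 & 1.869 & 1.878 & 1.885 & 1.891 & 1.897\\
\cite{CL15}, deterministic & 1.864 & 1.901 & 1.930 & 1.955 & 1.976 & 1.995\\
Theorem~\ref{thm-main} & $8/5$ & $5/3$ & $12/7$ & $7/4$ & $16/9$ & $9/5$\\
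Theorem~\ref{thm-rec} & $3/2$ & $3/2$ & $8/5$ & $5/3$ & $12/7$ & $7/4$
\end{tabular}
\caption{Exponents for monotone 3SUM$^+$. The last two rows hold
deterministically after adding $\eps$.}\label{tab}
\end{table}

\subsection{New Technique via Rounding False Positives}

We take from~\cite{CDXZ22,KPS25} the plan of counting solutions under an
additive hash function and subtracting the false positives. The obstacle is to
find the false positives without looking at all pairs $(a,b)$.

Whether a triple $(a,b,s)$ is a false positive depends only on its
\emph{error} $s-a-b$. So round $a$ and $b$ to a coarse grid, and \emph{move $s$
along with them so that the error is unchanged}. The result is again a false
positive, for the same hash function, and its third point is still close to
$S$. Since monotone sets occupy few grid cells, there are few rounded pairs,
and we can afford to try them all.

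The grid is from~\cite{CL15}, and the tolerance windows used to test segments
in~\cite{CDXZ22,JPSX26} are one-dimensional relatives of our neighborhood
of~$S$. What we believe is new is this way of rounding, which makes the coarse
problem an ordinary 3SUM instance under the same hash function. It removes most
of the bookkeeping in those proofs. We do not split numbers into high and low
parts inside the FFT, align the input or shift residues to control carries, or
maintain segments of indices. The argument is the same in every dimension.

\subsection{Other Consequences of the Technique}

None of the following is needed for Theorem~\ref{thm-CL}.
\begin{itemize}
\item Rounding at all dyadic scales lowers the exponent to
$\max\{3/2,\,2-2/(d+1)\}$ (Theorem~\ref{thm-rec}). To our knowledge this is new
for $d\ge3$. For $d=2$ it gives a short proof of the exponent $3/2$
of~\cite{CDXZ22,JPSX26} for (min,+) convolution (Corollary~\ref{cor-minplus}).
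\item The algorithm also proves the clustered theorem
of~\cite[Theorem 4.1]{CL15} (Theorem~\ref{thm-cluster}). For instance, 3SUM$^+$
on sets of $n$ integers takes $\OO(n^{2-\delta/2})$ expected time if one of the
summands can be covered by $n^{1-\delta}$ intervals of length $n$.
\end{itemize}

\section{Ingredients: FFT and the Hashing Lemma}\label{sec-ingredients}

Suppose that all points considered have coordinates of absolute value at most
$U$. For a modulus $m\ge1$, define
\[ \phi(x)=\sum_{j=1}^d x_j(4U)^{j-1}\qquad\mbox{and}\qquad
   h(x)=\phi(x)\bmod m . \]
The \emph{error} of a triple $(x,y,t)$ is the vector $e=t-x-y$. The triple is
\emph{false} if $e\ne0$ and $h(e)=0$. As $\phi$ is linear, $h(x+y)=h(t)$ holds
exactly when $x+y=t$ or the triple is false.

Given sets $X,Y,T$, one FFT computes the counts
\begin{equation}\label{eq-count}
 c(t)\:=\:|\{(x,y)\in X\times Y:\ h(x+y)=h(t)\}|\qquad(t\in T)
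\end{equation}
in $\OO(m+|X|+|Y|+|T|)$ time. Indeed, $c(t)$ is the coefficient of $z^{h(t)}$
in $(\sum_{x\in X}z^{h(x)})(\sum_{y\in Y}z^{h(y)})$ modulo $z^m-1$.

Our other ingredient is a modulus with few false triples.

\begin{lemma}\label{lem-hash} {\bf (Hashing Lemma)}\ \
Let $P\ge1$, and let $X,Y,T$ have size $O(P)$. We can choose a modulus
$m=\OO(P)$ such that the number of false triples in $X\times Y\times T$ is
$\OO(|X||Y||T|/P)$
\begin{itemize}
\item[\rm (i)] in expectation, by a randomized algorithm in $\OO(P)$ time, or
\item[\rm (ii)] always, by a deterministic algorithm in $\OO(P^{1+\eps})$ time.
\end{itemize}
\end{lemma}

Part (i) is folklore: take a random prime. Part (ii) builds $m$ greedily from
smaller primes and is due to Fischer, Kaliciak, and Polak~\cite{FKP24}; an
earlier version of that idea appears in~\cite{CL15}. Both parts are proved in
Section~\ref{sec-hash}.

\section{3SUM$^+$ for Monotone Sets in $[n]^d$}

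\subsection{The Main Algorithm}\label{sec-main}

\begin{theorem}\label{thm-main}
For monotone $A,B,S\subseteq[n]^d$, the 3SUM$^+$ problem has
\begin{itemize}
\item[\rm (i)] a Las Vegas algorithm with expected time $\OO(n^{2-2/(d+3)})$, and
\item[\rm (ii)] a deterministic algorithm with time $O(n^{2-2/(d+3)+\eps})$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\ell=\lceil n^{1/(d+3)}\rceil$. For a point $x$, let
$x^*=\ell\lfloor x/\ell\rfloor$ (coordinatewise) be the corner of its cell in
the grid of side $\ell$, and let $X^*=\{x^*:x\in X\}$. A monotone set in a
translate of $[r]^d$ has at most $dr$ points, since each step advances some
coordinate. Therefore $A^*,B^*,S^*$ have size $O(n/\ell)$, and each cell
contains $O(\ell)$ points of $A$ and of $B$.

Let $T=S^*+\{-2\ell,\ldots,\ell\}^d$, a set of size $O(n\ell^{d-1})$. If
$(a,b,s)\in A\times B\times S$ has error $e$, then
\begin{equation}\label{eq-round}
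 a^*+b^*+e\:=\:s^*+(s-s^*)-(a-a^*)-(b-b^*)\:\in\:T .
\end{equation}
The algorithm has three steps.
\begin{description}
\item[Step 0:] Choose $m$ by applying the Hashing Lemma to $A^*,B^*,T$, with
$U=2n$ and $P=n\ell^{d+1}$.

The number $F$ of false triples in $A^*\times B^*\times T$ is
$\OO((n/\ell)^2\cdot n\ell^{d-1}/P)=\OO(n^2/\ell^4)$, in expectation in the
randomized case.

\item[Step 1:] Compute the counts $c(s)$ of~(\ref{eq-count}) for the sets
$A,B,S$.

This is one FFT, costing $\OO(P)$.

\item[Step 2:] List the false triples $(x,y,t)\in A^*\times B^*\times T$. For
each one, let $e=t-x-y$, and go through all $(a,b)\in A\times B$ with $a^*=x$
and $b^*=y$; whenever $s=a+b+e$ lies in $S$, decrement $c(s)$. At the end,
report every $s\in S$ with $c(s)>0$.

To produce the list, group $T$ by hash value, and for each pair $(x,y)$ scan
the group with value $h(x+y)$. All of its members except possibly $x+y$ give
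false triples. So this step costs $\OO(|T|+(n/\ell)^2+F\ell^2)$.
\end{description}

Each decrement comes from a false triple $(a,b,s)$, because $e\ne0$ and
$h(e)=0$. Conversely, a false triple $(a,b,s)\in A\times B\times S$ with error
$e$ is met exactly once, namely under $(x,y,t)=(a^*,b^*,a^*+b^*+e)$, which is
on the list by~(\ref{eq-round}). Hence $c(s)$ ends as the number of pairs with
$a+b=s$, and the output is correct for every $m$.

The total time is $\OO(n\ell^{d+1}+n^2/\ell^2)=\OO(n^{2-2/(d+3)})$. The
deterministic version spends a further $\OO(P^{1+\eps})$ in Step~0, which gives
(ii) after rescaling $\eps$.
\end{proof}

\subsection{A Recursive Speedup}

Step 2 searches each listed pair of cells by brute force. We can instead
subdivide the cells and test~(\ref{eq-round}) again, much as segments are
refined in~\cite{CDXZ22,JPSX26}.

\begin{theorem}\label{thm-rec}
Theorem~\ref{thm-main} holds with $2-2/(d+3)$ replaced by
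$\max\{3/2,\,2-2/(d+1)\}$.
\end{theorem}

\begin{proof}
By adding zero coordinates, assume $d\ge3$. Let $\lambda$ be the largest power
of $2$ not exceeding $n^{1/(d+1)}$. For $\ell=1,2,4,\ldots,\lambda$, write
$A_\ell,B_\ell,T_\ell$ for the sets $A^*,B^*,T$ formed with side $\ell$. Each
product $A_\ell\times B_\ell\times T_\ell$ has size
$O(n^3\ell^{d-3})=O(n^3\lambda^{d-3})$. Apply the Hashing Lemma with
$P=n\lambda^{d-1}$ to all these products at once (Remark~\ref{rmk-many}).
Together they then contain $\OO(n^2/\lambda^2)$ false triples.

Run Step 1, list the false triples $(x,y,t)$ at scale $\lambda$ as in Step 2,
and \emph{visit} $(x,y,t-x-y)$ for each. A visit to $(x,y,e)$ at scale $\ell$
does the following.
\begin{itemize}
\item If $\ell=1$, it decrements $c(x+y+e)$, provided that $x+y+e\in S$.
\item If $\ell>1$, it tries the at most $4^d$ pairs
$(x',y')\in A_{\ell/2}\times B_{\ell/2}$ with $x'$ in the cell of $x$ and $y'$
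in the cell of $y$. It visits $(x',y',e)$ at scale $\ell/2$ if
$x'+y'+e\in T_{\ell/2}$.
\end{itemize}
The grids are nested, so a visit determines its parent. Thus the visits at
scale $\ell$ correspond to distinct false triples $(x,y,x+y+e)$ of
$A_\ell\times B_\ell\times T_\ell$, and each costs $\OO(1)$. By~(\ref{eq-round}),
a false triple of $A\times B\times S$ passes the test at every scale, so it is
subtracted exactly once. Nothing else is subtracted. The time is
$\OO(n\lambda^{d-1}+n^2/\lambda^2)=\OO(n^{2-2/(d+1)})$, plus $\OO(P^{1+\eps})$
in the deterministic version.
\end{proof}

\subsection{Application to (min,+) Convolution and Binary Histogram Indexing}

The reductions below are those of~\cite{CL15}; we include them for
completeness.

\begin{corollary}\label{cor-minplus}
For nondecreasing sequences $a_0,\ldots,a_{n-1}$ and $b_0,\ldots,b_{n-1}$ in
$[O(n)]$, all values $s_k=\min_{i+j=k}(a_i+b_j)$ can be found in $\OO(n^{3/2})$
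expected time or $O(n^{3/2+\eps})$ deterministic time.
\end{corollary}

\begin{proof}
Put $a_n=a_{n-1}$ and $b_n=b_{n-1}$. Form the monotone set
$A=\{(i,y):i\in[n],\ a_i\le y\le a_{i+1}\}$, and form $B$ likewise. Column $k$
of $A+B$ is the union of the integer intervals
$[a_i+b_{k-i},\,a_{i+1}+b_{k-i+1}]$ over the $i$ with $i,k-i\in[n]$. The
intervals for $i$ and $i+1$ share the value $a_{i+1}+b_{k-i}$, so the column is
one interval, with minimum $s_k$. Fix any one sum $u_k=a_i+b_{k-i}$. Then
$s_k\le y$ if and only if $u_k\le y$ or $(k,y)\in A+B$.

Now find the bits of all the $s_k$ together, from the top down. Once the bits
above position $r$ are known, bit $r$ is decided by comparing $s_k$ with
$y_k=2^{r+1}\lfloor s_k/2^{r+1}\rfloor+2^r-1$. The $s_k$ are nondecreasing, so
$S=\{(k,y_k)\}$ is monotone. Each of the $O(\log n)$ rounds is therefore one
call to Theorem~\ref{thm-rec}.
\end{proof}

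For a binary string of length $n$ with prefix sums $a_0,\ldots,a_n$, let
$b_j=n-a_{n-j}$. Then $s_{n+k}-n$ is the least number of 1's in a substring of
length $k$. Complementing the string gives the greatest number, and sliding a
window shows that every number in between occurs. So within the same time
bounds we get an index that answers histogram queries in $O(1)$ time.

\section{Generalization to Clustered Sets}

Following~\cite{CL15}, call a set \emph{$(K,L)$-clustered} if $K$ disjoint
axis-parallel cubes of volume $L\ge1$ cover it, and \emph{$(K,L,M)$-clustered}
if, in addition, no cube holds more than $M$ of its points.

\subsection{The Main Algorithm}

\begin{theorem}\label{thm-cluster}
Let $A,B,S\subseteq\Z^d$ be $(K_A,L,M_A)$-, $(K_B,L,M_B)$-, and
$(K_S,L,M_S)$-clustered, with $n$ points in all. Put
$W=\min\{M_AM_B,M_AM_S,M_BM_S\}$,
\[ C_1=\sqrt{K_AK_BK_SLW},\qquad C_2=W\min\{K_AK_B,\,K_AK_S,\,K_BK_S\}. \]
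Then 3SUM$^+$ takes $\OO(n+K_AK_B+\min\{C_1,C_2\})$ expected time.
\end{theorem}

\begin{proof}
Take $\ell=\lceil L^{1/d}\rceil$ and define $A^*,B^*,S^*,T$ as before. Each
covering cube meets $O(1)$ cells, and by volume each cell meets $O(1)$ covering
cubes of each set. So $|A^*|=O(K_A)$ and a cell holds $O(M_A)$ points of $A$,
and similarly for $B$ and $S$. Also $|T|=O(K_SL)$.

Given corners $x,y$ and a vector $e$, we can list in $\OO(W)$ time all
$(a,b,s)\in A\times B\times S$ with $a^*=x$, $b^*=y$, and $s=a+b+e$. Indeed,
$s$ lies in $x+y+e+[2\ell]^d$, which meets $O(1)$ cells. There are thus
$O(M_A)$, $O(M_B)$, and $O(M_S)$ candidates for $a$, $b$, and $s$, and we may
enumerate any two of them and look up the third.

If $C_2\le C_1$, do this with $e=0$ for each $(x,y)\in A^*\times B^*$ such that
$x+y+[2\ell]^d$ contains a point of $S^*$. Any two of these three corners leave
$O(1)$ choices for the third, so the time is $\OO(n+K_AK_B+C_2)$.

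Otherwise $C_1<K_AK_BW$, and so $K_SL=C_1^2/(K_AK_BW)<C_1$. Run Steps 0--2 with
$P=K_AK_B+C_1$ and with $U$ bounding all coordinates, using the listing
procedure above as the inner loop of Step~2. The expected number of false
triples is $\OO(K_AK_BK_SL/P)$, and they cost $\OO(C_1^2/P)=\OO(C_1)$ in total.
Everything else takes $\OO(n+P)$ time.
\end{proof}

The bound in~\cite[Theorem 4.1]{CL15}, which leaves implicit the time to read
the input, is
\[ \OO\bigl(K_AK_B+(K_AK_B)^{5/7}K_S^{3/7}L^{1/7}W^{6/7}+K_A(K_BW)^{5/6}\bigr). \]
Theorem~\ref{thm-cluster} implies it, even without the last term. We have
$C_2\le W(K_AK_B)^{3/5}(K_AK_S)^{1/5}(K_BK_S)^{1/5}$, and therefore
\[ \min\{C_1,C_2\}\:\le\:C_1^{2/7}C_2^{5/7}\:\le\:
   (K_AK_B)^{5/7}K_S^{3/7}L^{1/7}W^{6/7}. \]

\begin{corollary}\label{cor-cluster}
If $A,B,S\subseteq\Z^d$ have size $O(n)$, and $A$ and $B$ are $(K_A,L)$- and
$(K_B,L)$-clustered, then 3SUM$^+$ takes $\OO(K_AK_B+n\sqrt{K_AL})$ expected
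time.
\end{corollary}

\begin{proof}
Use the same grid. As in~\cite{CL15}, split $B$ into $O(\log n)$ parts, by
grouping the cells whose numbers of points lie between the same two powers of
$2$. Split $S$ in the same way. Each part is $(K,\ell^d,M)$-clustered with
$KM=O(n)$, and $K=O(K_B)$ for the parts of $B$. Apply Theorem~\ref{thm-cluster}
to $A$ and each pair of parts. Since $W\le M_BM_S$, we get
$C_1=O(n\sqrt{K_AL})$.
\end{proof}

In particular, $K_A=n^{1-\delta}$, $L=n$, and $K_B=O(n)$ give
$\OO(n^{2-\delta/2})$ with no assumption on $B$ or $S$.

\subsection{Application to Offline Histogram Queries}

A monotone set in $[n]^d$ is $(O(n/\ell),\ell^d)$-clustered. Taking
$\ell=\lceil n^{1/(d+3)}\rceil$ in Corollary~\ref{cor-cluster} shows that
Theorem~\ref{thm-main}(i) remains true for an arbitrary set $S$ of size $O(n)$.
Let $A$ consist of the letter-count vectors of the prefixes of a string of
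length $n$ over $d$ letters, and let $B=-A$. A nonnegative vector lies in $A+B$
exactly when it is the letter-count vector of a substring. Hence $O(n)$
histogram queries can be answered in $\OO(n^{2-2/(d+3)})$ total expected time,
compared with $\OO(n^{2-2/(d+13)})$ in~\cite{CL15}.

\section{Proof of the Hashing Lemma}\label{sec-hash}

Let $f(m)$ be the number of false triples in $X\times Y\times T$ for the
modulus $m$, so that $f(1)\le|X||Y||T|$. A nonzero error $e$ has coordinates of
absolute value at most $3U$, and so $0<|\phi(e)|<(4U)^d$. Let $p$ be a prime. A
triple is false for $mp$ only if it is false for $m$ and $p$ divides
$\phi(e)/m$, an integer with at most $d\log_2(4U)$ prime divisors. Hence, for
$p$ uniform among the first $Q$ primes,
\begin{equation}\label{eq-prime}
 \Ex_p[f(mp)]\:\le\:f(m)\cdot\frac{d\log_2(4U)}{Q}.
\end{equation}
By Chebyshev's bound these primes are at most $\OO(Q)$, and a sieve lists them
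in $\OO(Q)$ time.

\paragraph{Randomized construction.}
Apply~(\ref{eq-prime}) with $m=1$ and $Q=\lceil P\rceil$, and return the random
prime $p$.

\paragraph{Deterministic construction.}
Let $k=\lceil1/\eps\rceil$ and $Q=\lceil P^{1/k}\rceil$. Start from $m=1$, and
$k$ times multiply $m$ by the prime $p$, among the first $Q$, that minimizes
$f(mp)$. The final modulus is $\OO(Q^k)=\OO(P)$, and
$f(m)=\OO(|X||Y||T|/P)$ by~(\ref{eq-prime}). To find the best $p$, compute
$\sum_{t\in T}c(t)$ from~(\ref{eq-count}) for each modulus $mp$. This sum is
$f(mp)$ plus the number of exact solutions of $x+y=t$, and the latter does not
depend on $p$. In all we perform $kQ$ FFTs of cost $\OO(P)$, for a total of
$\OO(P^{1+\eps})$. \qed

\begin{remark}\label{rmk-many}
For Theorem~\ref{thm-rec}, we need one modulus for $O(\log n)$ products
$X\times Y\times T$. Let $f$ be the total number of false triples in all of
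them. Inequality~(\ref{eq-prime}) is preserved under sums, and each candidate
modulus now takes $O(\log n)$ FFTs. So the same proof applies, with the sum of
the sizes of the products in place of $|X||Y||T|$.
\end{remark}

\section{Final Remarks}

The main algorithm uses monotonicity only to count the occupied grid cells and
the points in them. It never needs to understand the additive structure of the
true solutions, because it never enumerates them. We have not revisited the
results of~\cite{CL15} on online queries or preprocessed universes; for the
latter, see~\cite{KPS25}.

Two questions remain. Can the exponent $3/2$ be reached for monotone sets in
dimension $4$ or higher? And can the factor $n^\eps$ in the deterministic bounds
be made polylogarithmic by an equally short argument?

\begin{thebibliography}{9}

\bibitem{AV26}
J.~Alman and V.~Vassilevska Williams.
Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse
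lopsided graphs. arXiv:2610.06783, 2026.

\bibitem{CL15}
T.~M. Chan and M.~Lewenstein.
Clustered integer 3SUM via additive combinatorics.
In \emph{Proc.\ STOC}, 2015. Numbering follows arXiv:1502.05204.

\bibitem{CVX23}
T.~M. Chan, V.~Vassilevska Williams, and Y.~Xu.
Fredman's trick meets dominance product: Fine-grained complexity of unweighted
APSP, 3SUM counting, and more. In \emph{Proc.\ STOC}, 2023. arXiv:2303.14572.

\bibitem{CDXZ22}
S.~Chi, R.~Duan, T.~Xie, and T.~Zhang.
Faster min-plus product for monotone instances.
In \emph{Proc.\ STOC}, 2022. arXiv:2204.04500.

\bibitem{FKP24}
N.~Fischer, P.~Kaliciak, and A.~Polak.
Deterministic 3SUM-hardness. In \emph{Proc.\ ITCS}, 2024. arXiv:2310.12913.

\bibitem{JPSX26}
C.~Jin, J.~Park, B.~Saha, and Y.~Xu.
Deterministic monotone min-plus product and convolution.
arXiv:2605.07150, 2026.

\bibitem{KPS25}
S.~Kasliwal, A.~Polak, and P.~Sharma.
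3SUM in preprocessed universes: Faster and simpler.
\emph{TheoretiCS}, Article 24, 2025. arXiv:2410.16784.

\bibitem{SESC26}
3SUM in $O(n^{1.921})$ time via selected-entries subset convolution.
arXiv:2612.10907, 2026.

\end{thebibliography}

\end{document}
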